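# Spheres of every radius in a thin set: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for a compact set $K\subset\mathbb R^{d+1}$ that contains a $d$-sphere of every radius in $[1,2]$. A one-page argument shows that, for every $\delta$, the $\delta$-neighbourhood of $K$ has measure $O(|\log\delta|^{-2})$ if $d=1$ and $O(|\log\delta|^{-1})$ if $d\ge2$. This proves the theorem of Chen, Yang and Zhong together with its recent sharpening by Chen and Yang. In a separate section, the same method gives the rate $|\log\delta|^{-1}$ for one-parameter $C^{1,\eta}$ families of hypersurfaces, with no curvature or symmetry assumption.

## 1. Introduction

Write $N_\delta(K)$ for the closed $\delta$-neighbourhood of $K$, $|E|$ for the Lebesgue measure of $E$, and $S(c,r)$ for the sphere with centre $c$ and radius $r$. Logarithms are natural.

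### Known results

Besicovitch and Rado [BR] and Kinney [Ki] found planar null sets containing a circle of every radius. In $\mathbb R^{d+1}$, a construction of Kolasa and Wolff [KW] gives a compact set $K$ containing a $d$-sphere of every radius in $[1,2]$, with
$$|N_\delta(K)|\lesssim \big(\log|\log\delta|\,/\,|\log\delta|\big)^{2/d}$$
for small $\delta$. They also showed that, when $d\ge2$, every such set satisfies $|N_\delta(K)|\gtrsim|\log\delta|^{-1}$ for small $\delta$. Chen, Yang and Zhong removed the double logarithm.

**Theorem A** ([CYZ, Theorem 1.1]). *Let $d\ge1$. For every $\delta\in(0,1)$ there is a compact set $K_\delta\subset\mathbb R^{d+1}$ containing a $d$-sphere of every radius in $[1,2]$, with $|N_\delta(K_\delta)|\lesssim_d|\log\delta|^{-2/d}$.*

Their proof is a recursive cut-and-slide construction for graphs. It solves tangency equations along a path through a grid, and is then applied to the charts of the sphere one after another. A further iteration gives one set that works for all $\delta$.

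Chen and Yang [CY, Theorem 1.1] recently obtained the sharp bound $|\log\delta|^{-1}$ for all $d\ge2$, using a Perron tree construction for surfaces of revolution. That bound does not cover the case $d=1$ of Theorem A. As far as I know, the best exponents to date are therefore $2$ for $d=1$ [CYZ] and $1$ for $d\ge2$ [CY].

### The construction

Define a $2\pi$-periodic curve $\gamma$ in $\mathbb R^{d+1}$ and an exponent $\beta$ by
$$
\begin{aligned}
\gamma(t)&=(\cos t,\ \sin t), & \beta&=2, &&\text{if } d=1,\\
\gamma(t)&=\sqrt2\,\big(\sin t,\ \sin 2t,\ \dots,\ \sin (d+1)t\big), & \beta&=1, &&\text{if } d\ge2.
\end{aligned}
$$
Put $v_j=\gamma(16\log j)$ and
$$
\boxed{\;K=\bigcup_{\varepsilon\in\{0,1\}^{\mathbb N}} S\Big(-\sum_{j\ge1}\varepsilon_j2^{-j}v_j,\ \ 1+\sum_{j\ge1}\varepsilon_j2^{-j}\Big).\;}
$$

**Theorem 1.** *The set $K$ is compact, contains a $d$-sphere of every radius in $[1,2]$, and satisfies $|N_\delta(K)|\lesssim_d|\log\delta|^{-\beta}$ for all $\delta\in(0,1)$.*

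Theorem A follows with $K_\delta=K$. For $\delta\le1/e$ this is because $\beta\ge2/d$, and for $\delta>1/e$ it is because $K$ is bounded.

### What is new

The exponents in Theorem 1 are known. The new contribution is the formula and its proof, which treats whole spheres, all dimensions and all scales at once. There are no charts, tangency equations, grid paths, recursive rearrangements or iteration over scales. The tools are the intermediate value theorem, Pythagoras' theorem and polar coordinates. Section 3 contains an extension to other hypersurfaces, which is not needed for Theorem 1.

Several ideas are borrowed.

- Defining a translation from the digits of the parameter, and then counting initial strings of digits, is due to Sawyer [Sa]; see also Wisewell [Wi] and Keich [Ke].
- Bishop [Bi] builds a Besicovitch set of line segments from a single dyadic series and a slowly moving sequence.
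- The quadratic gain from tangency appears in [KW]. The convergence of $\sum i^22^{-i}$ is what removes the double logarithm in [YZ] and [CYZ].
- That tangency should be given up in high dimensions is shown by [CY].

## 2. Proof of Theorem 1

The idea is as follows. Switching on the $j$th digit moves a sphere by about $2^{-j}(1-\omega\cdot v_j)$ along its normal $\omega$. For each $\omega$ there is a place $k$ such that the digits after the $k$th have almost no effect.

Implicit constants in this section depend only on $d$. The set $K$ is a continuous image of $\{0,1\}^{\mathbb N}\times\mathbb S^d$, so it is compact. Every radius in $[1,2]$ occurs, by binary expansion. Since $|N_\delta(K)|$ is bounded and nondecreasing for $\delta\in(0,1)$, it suffices to prove
$$|N_\delta(K)|\lesssim m^{-\beta}\qquad\text{for }\delta=16^{-m}\text{ and all large integers }m.$$

**Step 1. In every direction, some tail is small.** We claim that for each unit vector $\omega$ there is an integer $k\in[2m,3m]$ such that
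$$
\sum_{j>k}2^{-j}\,|1-\omega\cdot v_j|\lesssim 2^{-k}m^{-\beta}. \tag{1}
$$

First, there is a number $\tau$ with
$$
|1-\omega\cdot\gamma(t)|\lesssim|t-\tau|^\beta\qquad\text{for all }t\in\mathbb R. \tag{2}
$$
If $d=1$, write $\omega=\gamma(\tau)$; the left side is then $1-\cos(t-\tau)$. If $d\ge2$, the function $\omega\cdot\gamma$ is continuous and odd, with mean square $1$ over a period. It therefore takes every value in $[-1,1]$. Choose $\tau$ with $\omega\cdot\gamma(\tau)=1$, and use that $\gamma$ is Lipschitz.

We may shift $\tau$ by multiples of $2\pi$. Since $16\log\frac32>2\pi$, we can arrange that $\tau=16\log s$ with $s\in[2m,3m]$. Let $k=\lfloor s\rfloor$. For $i\ge1$ we have $0<\log\frac{k+i}{s}\le\frac im$, so (2) gives $|1-\omega\cdot v_{k+i}|\lesssim(i/m)^\beta$. As $\sum_i i^\beta2^{-i}<\infty$, this proves (1).

**Step 2. Where a ray meets the spheres.** Split the spheres into $4^m$ groups according to their first $2m$ digits. Fix a group, and translate it so as to remove the common contribution of these digits to the centres. Its spheres become $S(w,r)$, where
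$$
w=-\sum_{j>2m}\varepsilon_j2^{-j}v_j,\qquad r=r_0+\sum_{j>2m}\varepsilon_j2^{-j},
$$
and $r_0$ depends only on the group. Note that $|w|^2\lesssim16^{-m}=\delta$. Let $G$ be the union of these spheres.

Suppose that $\rho\omega$, with $\rho\ge0$ and $|\omega|=1$, is within $\delta$ of $S(w,r)$. For large $m$ we have $|w|+\delta\le\frac14$, so $\frac34\le\rho\le\frac94$. By Pythagoras,
$$|\rho\omega-w|=\sqrt{(\rho-\omega\cdot w)^2+O(|w|^2)}=\rho-\omega\cdot w+O(\delta).$$
The left side is $r+O(\delta)$. Hence
$$
\rho=r_0+\sum_{j>2m}\varepsilon_j2^{-j}(1-\omega\cdot v_j)+O(\delta). \tag{3}
$$

**Step 3. Counting.** Fix $\omega$ and take $k$ from Step 1. In (3), the sum over $2m<j\le k$ takes at most $2^{k-2m}$ values. The sum over $j>k$ is $O(2^{-k}m^{-\beta})$ by (1). So is the error term, because $\delta\le2^{-k}2^{-m}$. Thus $\{\rho\ge0:\rho\omega\in N_\delta(G)\}$ is a subset of $[\frac34,\frac94]$ of length
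$$\lesssim 2^{k-2m}\cdot2^{-k}m^{-\beta}=4^{-m}m^{-\beta}.$$
Polar coordinates give $|N_\delta(G)|\lesssim4^{-m}m^{-\beta}$. Summing over the $4^m$ groups gives $|N_\delta(K)|\lesssim m^{-\beta}$. $\qquad\blacksquare$

## 3. Other hypersurfaces

The proof of Theorem A is complete. We now show that the method does not depend on the symmetry of spheres.

Let $n=d+1$. Let $\Omega\subset\mathbb R\times\mathbb R^n$ be an open set or a closed box, with points $z=(a,x)$, and write $\nabla=\nabla_x$. Let $\Phi:\Omega\to\mathbb R$ have $\eta$-Hölder first derivatives, where $0<\eta\le1$. Let $Z\subset\Omega$ be a nonempty compact set on which
$$0\le a\le1,\qquad \Phi=0,\qquad \nabla\Phi\ne0.$$
Put $S_a=\{x:(a,x)\in Z\}$. Implicit constants may now depend on all these data.

**Theorem 2.** *In each of the following cases, there is a compact set $K$ containing a translate of every $S_a$, with $|N_\delta(K)|\lesssim|\log\delta|^{-\beta}$ for all $\delta\in(0,1)$.*

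**(a)** *$\beta=1$, with no further assumptions.*

**(b)** *$\beta=1+\alpha$, where $0<\alpha\le1$, under these assumptions: $d=1$; the derivatives $\nabla^2\Phi$ and $\nabla\partial_a\Phi$ are bounded and $\alpha$-Hölder in $x$, uniformly in $a$; and $|\det H|\gtrsim1$ on $Z$, where*
$$H=\begin{pmatrix}\nabla^2\Phi&\nabla\Phi\\ (\nabla\Phi)^T&0\end{pmatrix}.$$

For comparison, [CYZ, Theorems 1.3 and 1.5] give the exponent $(1+\alpha)/d$ for $C^{2,\alpha}$ families with nonzero Gaussian curvature. Graphs correspond to $\Phi=x_n-f(a,x_1,\dots,x_d)$. For $d\ge2$, part (a) matches or improves that exponent and needs no curvature. The exponent $1$ was obtained for surfaces of revolution in [CY]; I have not seen it in the generality of (a).

For $d=1$, part (b) gives the exponent of [CYZ] with one hypothesis not listed there, namely that $\nabla\partial_a\Phi$ is $\alpha$-Hölder in $x$. Their proof appears to need this too, for the estimate $|g(x)-g(x_i)|\lesssim|x-x_i|^{1+\alpha}$ in their §2.4. I do not claim (b) without it.

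**Proof.** Write $D\Phi$ for the derivative in all variables. Since $\Phi$ vanishes on $Z$,
$$
|D\Phi(z)(z'-z)|\lesssim|z'-z|^{1+\eta}\qquad(z,z'\in Z). \tag{4}
$$
This is Taylor's formula for nearby points, and follows from boundedness otherwise.

Cover $Z$ by finitely many small compact pieces, on each of which some $|\partial_{x_i}\Phi|$ is at least $n^{-1/2}\min_Z|\nabla\Phi|$. If the pieces are small enough, (4) shows that on each one $x_i$ is a Lipschitz function of the other $n$ coordinates. So $Z$ is a finite union of compact Lipschitz graphs. In particular, it meets $O(h^{-n})$ closed dyadic cubes of side $h\le1$.

**Step 1. A substitute for (2).** We construct a bounded map $V:[0,1]\times\mathbb R\to\mathbb R^n$, not necessarily continuous, with the following property. For each $z=(b,x)\in Z$, every closed interval of length $2\pi$ contains a $\tau$ such that
$$
|\nabla\Phi(z)\cdot V(a,t)-\partial_a\Phi(z)|\lesssim|t-\tau|^\beta+|a-b|^\eta\qquad\text{for all }a,t. \tag{5}
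$$

*Case (a).* Take
$$V(a,t)=L\sqrt2\,(\sin t,\dots,\sin nt),\qquad L=\max_Z\frac{|\partial_a\Phi|}{|\nabla\Phi|}.$$
As in Section 2, $\nabla\Phi(z)\cdot V$ takes every value of modulus at most $L|\nabla\Phi(z)|$ in each period. In particular it takes the value $\partial_a\Phi(z)$. Since $V$ is Lipschitz, (5) follows.

*Case (b).* For $z'=(a',x')\in Z$, define $W(z')\in\mathbb R^2$ and $\mu(z')\in\mathbb R$ by
$$H(z')\binom{W(z')}{\mu(z')}=\binom{\nabla\partial_a\Phi(z')}{\partial_a\Phi(z')}.$$
Both are bounded on $Z$. By these equations, the function $\nabla\Phi\cdot W(z')+\mu(z')\Phi-\partial_a\Phi$ and its $x$-gradient vanish at $z'$. Near $z'$ this function is $C^{1,\alpha}$ in $x$ and $\eta$-Hölder in $a$, with uniform bounds. Therefore
$$
|\nabla\Phi(z)\cdot W(z')-\partial_a\Phi(z)|\lesssim|x-x'|^{\beta}+|b-a'|^\eta\qquad\text{for } z=(b,x)\in Z. \tag{6}
$$

Each Lipschitz graph in our cover of $Z$ is parametrised by $a$ and one coordinate of $x$. Rescale and shift these second parameters into disjoint closed subintervals of $[0,\pi]$, and repeat with period $2\pi$. This gives a closed set $E\subset[0,1]\times\mathbb R$ and a Lipschitz surjection $\zeta:E\to Z$ that preserves the first coordinate and is $2\pi$-periodic in the second.

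Given $(a,t)$, choose $(a',t')\in E$ minimising $|t-t'|^\beta+|a-a'|^\eta$, and set $V(a,t)=W(\zeta(a',t'))$. To check (5), write $z=\zeta(b,\tau)$ with $\tau$ in the given interval. By (6) and the Lipschitz bound for $\zeta$, the left side of (5) is
$$\lesssim|\tau-t'|^\beta+|b-a'|^\eta\lesssim|t-\tau|^\beta+|a-b|^\eta.$$
The last inequality uses the triangle inequality and the minimality of $(a',t')$.

**Step 2. The set.** Let $\lambda=2\pi/\log(1+\eta/2)$. For $\varepsilon\in\{0,1\}^{\mathbb N}$ put
$$
a_j=\sum_{i\le j}\varepsilon_i2^{-i},\qquad a(\varepsilon)=\lim_j a_j,\qquad v_j=V(a_j,\lambda\log j),\qquad c(\varepsilon)=\sum_{j\ge1}\varepsilon_j2^{-j}v_j.
$$
Define
$$K=\{x+c(\varepsilon):(a(\varepsilon),x)\in Z\}.$$
Each $v_j$ depends only on the first $j$ digits, so $c$ is continuous and $K$ is compact. By construction, $K$ contains a translate of every $S_a$.

**Step 3. Counting.** Let $h=2^{-m}$ and $\delta=h^{1+\eta}$, where $m\ge1$ is an integer. It suffices to show $|N_\delta(K)|\lesssim m^{-\beta}$.

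Group the pairs $(\varepsilon,x)$ in the definition of $K$ by the first $m$ digits of $\varepsilon$ and the dyadic cube of side $h$ containing $x$. There are $O(h^{-n})$ nonempty groups. Fix one. Let $z\in Z$ be the point corresponding to one of its members, and let $b$ be the first coordinate of $z$. Put $\nu=\nabla\Phi(z)$ and $p=\partial_a\Phi(z)$.

Consider the points $y$ within $\delta$ of $x+c(\varepsilon)$ for some member $(\varepsilon,x)$ of the group. They all lie in one ball of radius $O(h)$. By (4), $\nu\cdot x+p\,a(\varepsilon)$ is constant on the group up to $O(\delta)$. Hence
$$
\nu\cdot y=\text{const}+\sum_{j>m}\varepsilon_j2^{-j}(\nu\cdot v_j-p)+O(\delta), \tag{7}
$$
where the constant depends only on the group.

In (5), choose $\tau=\lambda\log s$ with $m\le s\le(1+\eta/2)m$, and let $k=\lfloor s\rfloor$. Since $|a_j-b|\le h$ for $j>m$, we get
$$|\nu\cdot v_{k+i}-p|\lesssim(i/m)^\beta+h^\eta\lesssim(i/m)^\beta\qquad(i\ge1).$$
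So the terms $j>k$ in (7) contribute $O(2^{-k}m^{-\beta})$. The same bound holds for the error term, because $\delta\le2^{-k}2^{-\eta m/2}$. The sum over $m<j\le k$ takes at most $2^{k-m}$ values.

Thus $\nu\cdot y$ lies in a set of length $O(hm^{-\beta})$. Since $|\nu|\gtrsim1$ and the points $y$ lie in a ball of radius $O(h)$, they occupy volume $O(h^nm^{-\beta})$. Summing over the $O(h^{-n})$ groups completes the proof. $\qquad\blacksquare$

## References

[BR] A. S. Besicovitch and R. Rado, *A plane set of measure zero containing circumferences of every radius*, J. London Math. Soc. 43 (1968), 717–719.

[Bi] C. J. Bishop, *Another Besicovitch–Kakeya set*, note, https://www.math.stonybrook.edu/~bishop/papers/kakeya.pdf.

[CY] X. Chen and T. Yang, *Sharp volume bounds for BRK-type sets of surfaces of revolution*, arXiv:2609.39059 (2026).

[CYZ] X. Chen, T. Yang and Y. Zhong, *Improved packing of hypersurfaces in $\mathbb R^d$*, arXiv:2501.03532 (2025).

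[Ke] U. Keich, *On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$*, Bull. London Math. Soc. 31 (1999), 213–221.

[Ki] J. R. Kinney, *A thin set of circles*, Amer. Math. Monthly 75 (1968), 1077–1081.

[KW] L. Kolasa and T. Wolff, *On some variants of the Kakeya problem*, Pacific J. Math. 190 (1999), 111–154.

[Sa] E. Sawyer, *Families of plane curves having translates in a set of measure zero*, Mathematika 34 (1987), 69–76.

[Wi] L. Wisewell, *Families of surfaces lying in a null set*, Mathematika 51 (2004), 155–162.

[YZ] T. Yang and Y. Zhong, *Construction of a curved Kakeya set*, arXiv:2408.01917 (2024).
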